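\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}

\title[Stable fields of positive characteristic]{An elementary proof that infinite stable fields of positive characteristic are separably closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant, Freitag, Terry and Ye recently proved that every infinite stable field of positive characteristic is separably closed. We give a short proof directly from the definition of the order property. It uses linear algebra, one averaging argument and elementary Galois theory. It needs no generic types, chain conditions or saturated models, and no earlier theorem about stable groups or fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi(x;y)$ be a formula, where $x$ and $y$ may be tuples. A \emph{ladder of length $n$} for $\varphi$ in a structure consists of $a_1,\dots,a_n$ and $b_1,\dots,b_n$ such that
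\[
\varphi(a_i;b_j)\ \text{ is true for } i<j \text{ and false for } i>j.
\]
(The diagonal is immaterial, since $\varphi(a_{2i-1};b_{2j})$ holds exactly when $i\le j$.) The formula has the \emph{order property} if it has ladders of every finite length. The structure is \emph{stable} if no formula has the order property. Allowing parameters in $\varphi$ changes nothing, as they can be absorbed into $y$.

The stable fields conjecture says that every infinite stable field is separably closed. It is known for $\omega$-stable fields \cite{Mac}, superstable fields \cite{CS}, strongly stable fields \cite{JY} and large fields \cite{JTWY}. The main theorem of \cite{CFTY} settles it in positive characteristic.

\begin{theorem}[Conant--Freitag--Terry--Ye {\cite[Theorem 1.1]{CFTY}}]\label{thm:main}
Every infinite stable field of positive characteristic is separably closed.
\end{theorem}

\subsection*{The known proof}
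To our knowledge, the proof in \cite{CFTY} is the only one so far. It combines an argument with the Frobenius map and three earlier theorems about an infinite stable field $K$ of characteristic $p$.
\begin{enumerate}
\item[(a)] The groups $(K,+)$ and $K^\times$ are connected and have the same generic type. This is due to Cherlin--Shelah and Poizat \cite[Theorem 5.10]{Poi}, and rests on the general theory of stable groups.
\item[(b)] $K$ has no finite separable extension of degree divisible by $p$. This is due to Scanlon \cite{Sca}. The published proof \cite{KSW} uses a saturated model, the Baldwin--Saxl chain condition and the structure of unipotent algebraic groups.
\item[(c)] $K$ contains $\overline{\F}_p$. The proof in \cite[Corollary 4.5]{KSW} uses (b), Duret's theorem on PAC fields \cite{Dur}, and the fact that infinite algebraic extensions of $\F_p$ are PAC, which comes from Weil's bounds.
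\end{enumerate}

\subsection*{What is new}
We prove Theorem~\ref{thm:main} without any of these inputs, in the following more explicit form. For a prime $q\ne p$, consider the formulas
\begin{align*}
\alpha(x;y)&:\quad \exists w\ \big(xy=w^p-w\big),\\
\kappa_q(x;y,y')&:\quad \exists w\ \big(w\ne0\ \wedge\ x+y=w^q(x+y')\big).
\end{align*}

\begin{theorem}\label{thm:explicit}
Let $K$ be an infinite field of characteristic $p>0$ that is not separably closed. Then, in some finite separable extension of $K$, either $\alpha$ or some $\kappa_q$ has the order property. Consequently, some existential formula has the order property in $K$.
\end{theorem}

The main point is the removal of (a). In \cite{CFTY}, generic types supply an element $b$ such that $z+b$ and $z'+b$ lie in different $q$th power classes for \emph{all} pairs $z\ne z'$ in a given finite field. We observe that it is enough to separate a \emph{fixed fraction} of any given list of pairs. If even one finite set has no translate inside a single power class, then a random $b$ does this. If every finite set has such a translate, then a ladder can be written down at once.

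Input (b) is replaced by one paragraph of linear algebra. In place of (c) we need only that infinitely many elements are algebraic over $\F_p$, which takes one sentence. We make no claim about characteristic $0$.

\subsection*{Credit}
The formula $\kappa_q$ is from \cite{CFTY}. So is the idea that powers of Frobenius preserve power classes and can therefore detect nested finite fields. The reduction to cyclic extensions goes back to Macintyre \cite{Mac}. The statement of Proposition~\ref{prop:add} is known \cite{Sca,KSW}, with the formula made explicit by Boissonneau \cite{Boi}. The interpolation in our proof of it is the invertibility of the Moore matrix, which Bays \cite[Appendix A]{CH} used to make the algebraic groups of \cite{KSW} explicit. Case~1 of Proposition~\ref{prop:mult} is in the spirit of the arguments for large fields in \cite{JTWY,KMW}.

The only substantial results we quote are the two textbook descriptions of cyclic extensions \cite[Chapter VI, Theorems 6.2 and 6.4]{Lang}. Let $E$ have characteristic $p$ and write $\wp(x)=x^p-x$.
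\begin{itemize}
\item \emph{Artin--Schreier.} If $E$ has a cyclic extension of degree $p$, then $\wp(E)\ne E$.
\item \emph{Kummer.} If $E$ contains a primitive $q$th root of unity and has a cyclic extension of prime degree $q\ne p$, then some element of $E$ is not a $q$th power in $E$.
\end{itemize}

\section{The additive ladder}

\begin{proposition}\label{prop:add}
Let $E$ be an infinite field of characteristic $p$ with $\wp(E)\neq E$. Then $\alpha$ has the order property in $E$.
\end{proposition}

\begin{proof}
Fix $n$, an element $u\in E\setminus\wp(E)$, and $a_1,\dots,a_n\in E$ linearly independent over $\F_p$. The polynomials $P=\sum_{r=0}^{n-1}t_rX^{p^r}$ with $t_r\in E$ are additive and form an $E$-vector space of dimension $n$. If such a $P$ vanishes at every $a_i$, then it has $p^n$ roots, so it is zero. Hence the linear map $P\mapsto(P(a_1),\dots,P(a_n))$ is onto $E^n$. For each $j\le n$ we may therefore choose $P_j=\sum_r t_{jr}X^{p^r}$ with $P_j(a_i)=0$ for $i\le j$ and $P_j(a_i)=u$ for $i>j$.

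Modulo the additive group $\wp(E)$, every element is congruent to its $p$th power. So, with $b_j=\sum_r t_{jr}^{\,p^{n-r}}$, we have
\[
a_i^{p^n}b_j=\sum_r\big(t_{jr}a_i^{p^r}\big)^{p^{n-r}}\equiv P_j(a_i)\pmod{\wp(E)}.
\]
Thus $\alpha(a_i^{p^n};b_j)$ holds exactly when $i\le j$.
\end{proof}

\section{The multiplicative ladder}

\begin{proposition}\label{prop:mult}
Let $E$ be a field of characteristic $p$ and let $q\ne p$ be prime. Suppose that $E$ contains a primitive $q$th root of unity $\zeta$, an element $u$ that is not a $q$th power, and infinitely many elements algebraic over $\F_p$. Then $\kappa_q$ has the order property in $E$.
\end{proposition}

\begin{proof}
Write $x\sim y$ if $x=w^qy$ for some $w\in E^\times$, so that $\kappa_q(x;y,y')$ says $x+y\sim x+y'$. This equivalence relation is unaffected by multiplying both sides by a nonzero element. The class of $0$ is $\{0\}$, and $ux\not\sim x$ for $x\ne0$. Fix $n$. We build a ladder of length $n$ in each of two complementary cases.

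\medskip
\noindent\textbf{Case 1.} \emph{For every finite $C\subseteq E^\times$ there is $y\in E$ with $y+c\sim y$ for all $c\in C$.}

Such a $y$ is nonzero if $C$ is nonempty. Put $x_n=1$ and choose $x_{n-1},\dots,x_1\in E^\times$ in turn so that $x_i+c\sim x_i$ for all $c\in\{x_j,\ ux_j,\ u^{-1}x_j: j>i\}$. Then
\begin{align*}
x_i+x_j&\sim x_i\sim x_i+ux_j &&\text{if } i<j,\\
x_i+x_j&\sim x_j\not\sim ux_j\sim u(x_j+u^{-1}x_i)=x_i+ux_j &&\text{if } i>j.
\end{align*}
So the elements $x_i$ and the pairs $(x_j,ux_j)$ form a ladder.

\medskip
\noindent\textbf{Case 2.} \emph{There is a finite $C\subseteq E^\times$ such that every $y\in E$ has $y+c\not\sim y$ for some $c\in C$.}

Let $N=|C|\ge 1$ and $m=(N+1)^n$. Put $F_0=\F_p(\zeta)$. For $j=1,\dots,m$ choose $z_j\in E\setminus F_{j-1}$ algebraic over $\F_p$, and put $F_j=F_{j-1}(z_j)$. These are finite fields. Say that $b\in E$ \emph{separates} a pair $(z,z')$ if $z+b\not\sim z'+b$.

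\smallskip
\noindent\emph{Claim. Given any list of $\ell$ pairs of distinct elements of $F_m$, some $b\in E$ separates at least $\ell/N$ of them.}

\smallskip
Let $V\subseteq E$ be the $F_m$-linear span of $C$, a finite set. Choose $(v,c)\in V\times C$ uniformly at random and put $b=v/c$. Let $(z,z')$ be a pair on the list. Multiplying $z+b$ and $z'+b$ by $c/(z'-z)$ shows that $b$ separates the pair if and only if
\[
y\not\sim y+c,\qquad\text{where } y=\frac{v+cz}{z'-z}.
\]
For each fixed $c$, the map $v\mapsto y$ permutes $V$. So $(y,c)$ is also uniformly distributed on $V\times C$. For each $y$, at least one of the $N$ values of $c$ has $y\not\sim y+c$. Hence $b$ separates the pair with probability at least $1/N$. The expected number of separated pairs is at least $\ell/N$, which proves the claim.

\smallskip
Now start with $J_1=\{1,\dots,m\}$. For $s=1,\dots,n$, given a set $J_s\subseteq J_1$ with $|J_s|\ge(N+1)^{n+1-s}$, we define an index $i_s$, a pair $\beta_s$ and the next set $J_{s+1}$.

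Let $i_s=\min J_s$, let $Q=|F_{i_s}|$, and let $\sigma$ be the field endomorphism $x\mapsto x^Q$ of $E$. Since $\zeta\in F_{i_s}$, the prime $q$ divides $Q-1$, so $\sigma(x)\sim x$ for all $x\in E$. Also $\sigma$ permutes $F_m$ and has fixed field $F_{i_s}$. So we can write $z_j=\sigma(z_j')$ with $z_j'\in F_m$, and $z_j'=z_j$ exactly when $j\le i_s$. For every $b\in E$ we have $z_j+\sigma(b)=\sigma(z_j'+b)\sim z_j'+b$, and therefore
\begin{equation}\label{eq:frob}
\kappa_q\big(z_j;b,\sigma(b)\big)\iff z_j+b\sim z_j'+b .
\end{equation}
Choose $b$ by applying the claim to the pairs $(z_j,z_j')$ with $j\in J_s\setminus\{i_s\}$. Let $J_{s+1}$ be the set of those $j\in J_s\setminus\{i_s\}$ whose pair $b$ separates, and put $\beta_s=(b,\sigma(b))$. Then
\[
|J_{s+1}|\ge\frac{|J_s|-1}{N}\ge(N+1)^{n-s},
\]
so the construction continues.

By \eqref{eq:frob}, $\kappa_q(z_j;\beta_s)$ is true for $j\le i_s$ and false for $j\in J_{s+1}$. If $r<s$ then $i_r<i_s$, and if $r>s$ then $i_r\in J_{s+1}$. So $z_{i_1},\dots,z_{i_n}$ and $\beta_1,\dots,\beta_n$ form a ladder.
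\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}

Let $K$ be infinite, of characteristic $p$ and not separably closed. Take a nontrivial finite Galois extension $L/K$, and let $M$ be the fixed field of a subgroup of $\operatorname{Gal}(L/K)$ of prime order $q$. Then $L/M$ is cyclic of degree $q$.

If $q=p$, put $E=M$. By Artin--Schreier theory $\wp(E)\ne E$, so Proposition~\ref{prop:add} applies.

If $q\ne p$, put $E=M(\zeta)$, where $\zeta$ is a primitive $q$th root of unity. Since $[E:M]<q$, the extension $LE/E$ is still cyclic of degree $q$. By Kummer theory, some element of $E$ is not a $q$th power. If $\wp(E)\ne E$, then Proposition~\ref{prop:add} applies. Otherwise $\wp$ maps $E\cap\overline{\F}_p$ onto itself with nonzero kernel, so this field is infinite and Proposition~\ref{prop:mult} applies.

In every case, $\alpha$ or $\kappa_q$ has the order property in a finite separable extension $E$ of $K$. A basis identifies $E$ with $K^d$, and the ring operations of $E$ are then given by polynomials over $K$. Written in these coordinates, the formula becomes an existential formula over $K$ with the same ladders. This proves Theorem~\ref{thm:explicit}. In particular $K$ is unstable, which proves Theorem~\ref{thm:main}. \qed

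\end{document}
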